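\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exe}{Example}[section]
\newtheorem{obs}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title{A Sign Rule for the Lifting Bifurcation Problem\\ on Feed-Forward Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A feed-forward network is a coupled cell network arranged in layers, each driven by the one before. Merging synchronous cells gives a quotient network, of which the original is a lift. The lifting bifurcation problem asks whether the lift has steady-state bifurcation branches that do not come from the quotient. Soares showed that for most basic feed-forward lifts a larger center subspace forces such branches, while for lifts inside an intermediate layer the answer can depend on the system. His proof first classifies all branches by their growth rates and leading coefficients. We give a shorter proof that bypasses the classification. The equation of a cell is concave in the state of that cell, and the sign of the weighted input decides whether it has two roots or none. Growth rates enter in only one case, to exclude cancellation among the inputs, and we prove that the condition needed there is generic.

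\medskip
\noindent\textit{2020 Mathematics subject classification:} 37G10; 34D06
\end{abstract}

\section{Introduction}

A coupled cell system is a differential equation whose variables interact along the edges of a network. In the formalism of \cite{SGP03,GST05}, each robust pattern of synchrony of a network $L$ determines a quotient network $N$, and $L$ is called a lift of $N$. Every solution on $N$ gives a solution on $L$ with that pattern of synchrony.

In a feed-forward network the cells form layers. Those of the first layer receive inputs from themselves, and all others from the preceding layer. Patterns of synchrony of such networks are described in \cite{ADF17}. Soares \cite{S18} singled out two basic kinds of feed-forward lifts, those that create new layers and those inside a layer, and showed that they generate all backward connected ones.

With one-dimensional cells, a steady-state bifurcation from a fully synchronous equilibrium is associated either with the valency or with the internal dynamics. In the second case, Rink and Sanders \cite{RS13} found that successive cells of a chain grow like $|\lambda|,|\lambda|^{1/2},|\lambda|^{1/4},\dots$, by rescaling the state and the parameter at each cell. Soares used their method to classify the branches on layered networks. Von der Gracht, Nijholt and Rink \cite{GNR22} extended the description to feed-forward networks without layers, and \cite{AS23} treats networks joined at one cell.

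The lifting bifurcation problem, posed in \cite{ADGL09}, asks whether all bifurcation branches on $L$ come from $N$. The main result of \cite{S18} is the following answer for basic lifts and generic systems, stated there as Propositions~6.2--6.7. (We use the numbering of the December 2017 arXiv version.) If the center subspace does not grow, all branches are lifted. If it grows, there is a new branch in four cases. For the valency, it suffices that $L$ be backward connected. For the internal dynamics, it suffices that the lift create new layers, or that the enlarged layer be followed by a single cell, or that $L$ be backward connected and all linear couplings have the same sign. On the other hand, two explicit sign conditions on the couplings imply that all branches are lifted although the center subspace grows. The valency case on more general networks is studied in \cite{ADS19}.

We prove all of this in Theorems~\ref{thm:val}, \ref{thm:new} and \ref{thm:none}. The main tool is a sign rule, Lemma~\ref{lem:sign}. Unless its inputs cancel, a cell has no equilibrium when its weighted input is negative, and has one positive and one negative equilibrium when its weighted input is positive. This follows from concavity and the intermediate value theorem. It needs no change of variables and no expansion of the inputs, and it treats both signs of the parameter at once. A new branch is then built by always taking the root of one fixed sign, and a branch is excluded by finding two cells whose weighted inputs have opposite signs.

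In this way the rescaling lemmas, the computation of orders layer by layer, the classification and the explicit nested radicals of \cite{S18} all drop out of the proof. One counting lemma, Lemma~\ref{lem:layers}, replaces the reduction to the center subspace and the factorization of lifts into splits. The choice of the new branches, the three cases in the last obstruction and the short analysis of the valency branches remain those of Soares.

All statements but one are obtained under explicit nondegeneracy conditions. The exception, Theorem~\ref{thm:none}(ii), requires that inputs never cancel. This is assumed to be generic in \cite{S18}, and we prove it in Lemma~\ref{lem:generic}. For completeness we also recover the decomposition of lifts and the classification of branches (Propositions~\ref{prop:decomp} and \ref{prop:class}). The proofs of the three theorems use neither.

Sections~\ref{sec:ffn}, \ref{sec:lifts} and \ref{sec:systems} deal with feed-forward networks, their lifts and their systems. Section~\ref{sec:bif} studies the bifurcation branches, and Section~\ref{sec:lbp} applies the results to the lifting problem.

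\section{Feed-forward networks}\label{sec:ffn}

We begin by fixing notation for the networks considered in \cite{S18}.

A \emph{network} is a finite set $C$ of cells with \emph{input maps} $\sigma_1,\dots,\sigma_k:C\to C$. The edge of type $i$ into $c$ starts at $\sigma_i(c)$. We use the same letters for the input maps of all networks, and put $\sigma(X)=\bigcup_i\sigma_i(X)$ for $X\subseteq C$.

\begin{defi}
A \emph{feed-forward network} (FFN) is a network partitioned into nonempty \emph{layers} $C_0,\dots,C_m$ such that the input maps fix each cell of $C_0$ and $\sigma(C_j)=C_{j-1}$ for $1\le j\le m$. It is \emph{backward connected} if some cell can be reached from all others along directed paths, that is, if $|C_m|=1$.
\end{defi}

The set $C_{\le j}=C_0\cup\dots\cup C_j$ is again an FFN, and
\begin{equation}\label{eq:iterate}
\sigma^r(C)=C_{\le\max\{m-r,0\}},\qquad r\ge0.
\end{equation}

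\section{Lifts of feed-forward networks}\label{sec:lifts}

In this section we compare the layers of a lift with those of its quotient. We describe lifts by maps, as in the theory of graph fibrations \cite{DL15}. From now on, $N$ is an FFN with cells $C$ and layers $C_0,\dots,C_m$, and $L$ is an FFN with cells $C'$ and layers $C'_0,\dots,C'_n$.

\begin{defi}
A \emph{quotient map} is a surjection $\pi:C'\to C$ with $\pi\sigma_i=\sigma_i\pi$ for all $i$. If one exists, $L$ is a \emph{lift} of $N$. The lift is
\begin{itemize}
\item \emph{inside the layer $C_j$} if $n=m$ and $|C'_l|\ne|C_l|$ exactly for $l=j$, in which case $|C'_j|>|C_j|$;
\item one that \emph{creates new layers} if $n>m$ and $|C'_j|=|C_{\bar j}|$ for all $j$, where
\[\bar j=\max\{j-n+m,0\};\]
\item a \emph{split} of a cell into $c_1,c_2$ if $\{c_1,c_2\}$ is the only fiber with more than one element of some quotient map.
\end{itemize}
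\end{defi}

The partitions into fibers of quotient maps are exactly the balanced colorings $\bowtie$ with $L/{\bowtie}=N$. There may be several of them. Part (ii) of the next lemma extends \cite[Lemmas 3.2 and 3.3]{S18}.

\begin{lem}\label{lem:layers}
Let $\pi:C'\to C$ be a quotient map.

\noindent(i) We have $n\ge m$ and $\pi(C'_{\le j})=C_{\le\bar j}$ for $0\le j\le n$. In particular $\pi(C'_0)=C_0$.

\noindent(ii) If $|C'_l|=1$ and $j\le l$, then $\pi(C'_j)=C_{\bar j}$, and all quotient maps agree on $C'_j$.
\end{lem}

\begin{proof}
We have $\pi(\sigma^r(C'))=\sigma^r(C)$. By \eqref{eq:iterate} the left side is constant for $r\ge n$, so $n\ge m$. Taking $r=n-j$ gives (i).

Let $C'_l=\{d\}$. Every cell of $C'_{\le l}$ is obtained from $d$ by applying input maps. So every cell of $C_{\le\bar l}$ is obtained in this way from $\pi(d)\in C_{\le\bar l}$. An input map either fixes a cell or lowers its layer, hence $C_{\bar l}=\{\pi(d)\}$. This determines $\pi(d)$, and with it $\pi$ on $C'_{\le l}$. Finally, $\pi(C'_j)=\sigma^{l-j}(C_{\bar l})=C_{\bar j}$.
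\end{proof}

The decomposition of lifts follows, with the same intermediate colorings as in \cite{S18}.

\begin{prop}[{\cite[Proposition 3.1]{S18}}]\label{prop:decomp}
A backward connected feed-forward lift $L$ of $N$ is a composition of lifts inside layers and at most one lift that creates new layers.
\end{prop}

\begin{proof}
Fix a quotient map $\pi$. For $0\le j\le n+1$, form $Q_j$ from $L$ by identifying cells that have the same image under $\pi$ and lie in the same layer $C'_l$ with $l<j$. The input maps respect these identifications. So $Q_j$ is an FFN, and in the list $L=Q_0,\dots,Q_{n+1},N$ each network is a lift of the next. By Lemma~\ref{lem:layers}(ii), layer $l$ of $Q_j$ has $|C_{\bar l}|$ cells if $l<j$, and $|C'_l|$ cells otherwise. Thus each step is trivial or inside a layer, except the last, which is trivial or creates new layers.
\end{proof}

\section{Feed-forward systems}\label{sec:systems}

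We now introduce the systems, the two bifurcation conditions and the branches.

Let $f:\R\times\R^k\times\R\to\R$ be smooth with $f(0,0,\lambda)=0$. The \emph{feed-forward system} of $f$ on $N$ is
\[
\dot x_c=f(x_c,x_{\sigma_1(c)},\dots,x_{\sigma_k(c)},\lambda),\qquad c\in C.
\]
We write $f_i,f_{ij},f_{i\lambda}$ for partial derivatives at the origin, where the index $0$ refers to the first variable. The Jacobian at the origin is triangular, with diagonal entries $\sum_{i=0}^kf_i$ on $C_0$ and $f_0$ elsewhere.

\begin{defi}
The bifurcation is associated with the \emph{valency}, written $f\in\mathcal V_k$, if $\sum_{i=0}^kf_i=0$. Such an $f$ is \emph{nondegenerate} if
\[
f_0\ne0,\qquad \sum_{i,j=0}^kf_{ij}\ne0,\qquad \sum_{i=0}^kf_{i\lambda}\ne0.
\]
It is associated with the \emph{internal dynamics}, written $f\in\mathcal V_0$, if $f_0=0$. Such an $f$ is \emph{nondegenerate} if
\[
f_{00}\ne0,\qquad f_{0\lambda}\ne0,\qquad \sum_{i\in A}f_i\ne0\quad\text{for }\emptyset\ne A\subseteq\{1,\dots,k\}.
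\]
\end{defi}

For nondegenerate $f$, the center subspace has dimension $|C_0|$ in the first case and $|C\setminus C_0|$ in the second.

A \emph{germ} will mean the germ at $0$ of a continuous function of $\lambda$ that vanishes at $0$ and is defined on one \emph{side}, $\lambda\ge0$ or $\lambda\le0$. The symbols $O$, $o$ and $\sim$ refer to $\lambda\to0$ on that side, and $x\sim x'$ means $x/x'\to1$. Given an $\R^k$-valued germ $y$, a \emph{response} to $y$ is a germ $x$ with $f(x(\lambda),y(\lambda),\lambda)=0$.

As in \cite{RS13}, a \emph{branch} on $N$ is a germ $b=(b_c)_{c\in C}$ of equilibria. In other words, each $b_c$ is a response to its \emph{input} $(b_{\sigma_1(c)},\dots,b_{\sigma_k(c)})$. Hence the extensions of a branch from $C_{\le j}$ to $C_{\le j+1}$ are given by choosing a response at each cell of $C_{j+1}$. Nonzero branches are \emph{bifurcation branches}.

\begin{obs}\label{obs:trans}
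We recall the transcritical bifurcation. Let $g(x,\lambda)$ be smooth with $g(0,\lambda)=0$, and suppose that $g_x=0$ and $g_{xx}g_{x\lambda}\ne0$ at the origin. By the implicit function theorem for $g/x$, the germs solving $g=0$ on either side are $0$ and a smooth function $\beta$ with $\beta'(0)=-2g_{x\lambda}/g_{xx}\ne0$.
\end{obs}

\section{Steady-state bifurcations for FFNs}\label{sec:bif}

\subsection{Bifurcations associated with the valency}

Here the first layer determines the whole branch.

\begin{prop}[{\cite[Proposition 5.1]{S18}}]\label{prop:val}
Let $f\in\mathcal V_k$ be nondegenerate. There is a germ $\beta\neq0$ on each side, depending only on $f$, such that restriction to $C_0$ is a bijection from the branches on that side to $\{0,\beta\}^{C_0}$.
\end{prop}

\begin{proof}
For cells of $C_0$, apply Remark~\ref{obs:trans} to $f(x,\dots,x,\lambda)$. Since $f_0\ne0$, every later cell has exactly one response to its input, by the implicit function theorem.
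\end{proof}

\subsection{Bifurcations associated with the internal dynamics}

In this subsection $f\in\mathcal V_0$ is nondegenerate, and
\[
F=-\frac{2}{f_{00}}\,f,\qquad a=-\frac{2}{f_{00}}\,(f_1,\dots,f_k).
\]
Since $\sum_if_i\ne0$, the only small solution of $f(x,\dots,x,\lambda)=0$ is $x=0$. So \emph{every branch vanishes on the first layer}. By Remark~\ref{obs:trans}, the responses to the zero input are $0$ and a smooth germ $\beta$ with $\beta'(0)=-2f_{0\lambda}/f_{00}$.

We call an input $y$ \emph{definite} if
\[|y|+|\lambda|=O(|a\cdot y|).\]
The \emph{weighted input} $a\cdot y$ is then nonzero for small $\lambda\ne0$, so it has a constant sign.

\begin{lem}[Sign rule]\label{lem:sign}
Let $y$ be definite and $u=a\cdot y$. If $u<0$, there is no response to $y$. If $u>0$, there are exactly two, $x^+\sim\sqrt u$ and $x^-\sim-\sqrt u$. In particular $\lambda=O(|x^\pm|)$.
\end{lem}

\begin{proof}
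Taylor's formula gives
\begin{equation}\label{eq:taylor}
F(x,y,\lambda)=a\cdot y-x^2+O\bigl(|x|^3+(|x|+|y|+|\lambda|)(|y|+|\lambda|)\bigr).
\end{equation}
Put $\varphi(x)=F(x,y(\lambda),\lambda)$. As $y$ is definite, there is a constant $K$ with
\begin{equation}\label{eq:bound}
|\varphi(x)-(u-x^2)|\le K(|x|+|u|)\,(|u|+x^2).
\end{equation}
For $x$ in a fixed small interval around $0$ and all small $\lambda\ne0$, we have $K(|x|+|u|)\le\frac12$ and $\varphi''<0$.

If $u<0$, then $\varphi\le-\frac12(|u|+x^2)<0$. If $u>0$, then $\varphi(0)\ge u/2$ and $\varphi(\pm2\sqrt u)\le-u/2$. Being strictly concave, $\varphi$ has exactly two zeros in the interval. They are simple and satisfy
\[-2\sqrt u<x^-<0<x^+<2\sqrt u.\]
So they depend continuously on $\lambda$ and tend to $0$, and \eqref{eq:bound} gives $(x^\pm)^2=u+O(u^{3/2})$. By continuity, a response cannot switch between them.
\end{proof}

The first half of the rule excludes branches.

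\begin{coro}\label{cor:obstruct}
Let $b$ be a branch and $d',d''$ two cells. Suppose that $b_c=(z_c+o(1))\,x$ for all $c\in\sigma(\{d',d''\})$, where $z_c\in\R$ and $x$ is a germ with $\lambda=O(|x|)$. Then
\[
\Bigl(\sum_{i=1}^kf_i\,z_{\sigma_i(d')}\Bigr)\Bigl(\sum_{i=1}^kf_i\,z_{\sigma_i(d'')}\Bigr)\ge0.
\]
\end{coro}

\begin{proof}
Otherwise the inputs of $d'$ and $d''$ are definite and the weighted inputs have opposite signs. Then one of the two cells has no response.
\end{proof}

The second half produces branches.

\begin{prop}\label{prop:exist}
Let $1\le j\le m$ and $\emptyset\ne I\subseteq C_j$. Suppose that $I=C_j$, or that $|C_{j+1}|=1$, or that $f_1,\dots,f_k$ have the same sign. Then some branch equals $\beta$ on $I$ and $0$ on $C_{\le j}\setminus I$.
\end{prop}

\begin{proof}
These values form a branch on $C_{\le j}$, on either side, and we extend it if $j<m$. Let $\varepsilon$ be the sign of $\sum_ia_i$. Going through the later layers, give a cell the response $0$ if its input is zero, and the response $x^\varepsilon$ otherwise. By Lemma~\ref{lem:sign}, this is possible provided that each nonzero input $y$ we meet is definite with $a\cdot y>0$. All nonzero coordinates $x$ obtained along the way satisfy $\lambda=O(|x|)$.

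If the $f_i$ have the same sign, use the side on which $\beta$ has sign $\varepsilon$. Then $a\cdot y=\sum_i|a_i||y_i|$ at every step, as required.

In the other two cases, the set $A=\{i:\sigma_i(d)\in I\}$ is nonempty and the same for all $d\in C_{j+1}$. Use the side on which $\beta\sum_{i\in A}a_i>0$. The cells of $C_{j+1}$ then share one input, which is as required. In each later layer all cells have the same input $(x,\dots,x)$ with $x$ of sign $\varepsilon$, and the weighted input is $|x|\,|\sum_ia_i|$.
\end{proof}

These results suffice for everything in Section~\ref{sec:lbp} except Theorem~\ref{thm:none}(ii). There we need all nonzero inputs to be definite. Define finite sets of continuous functions of $a\in\R^k$ by
\[
S_0=\{-1,0,1\},\qquad S_{p+1}=\bigl\{\pm|a\cdot s|^{1/2}:s\in S_p^k\bigr\}.
\]
Each contains the zero function. We call $f$ \emph{generic} if it is nondegenerate and
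\begin{equation}\label{eq:generic}
a\cdot s(a)\ne0\qquad\text{for all }s\in S_p^k\setminus\{0\},\quad0\le p\le m.
\end{equation}

To justify the name we use a standard fact: a real-valued valuation of a field extends to any algebraic extension \cite[Chapter XII]{L02}. Recall that a valuation satisfies $v(zz')=v(z)+v(z')$ and $v(z+z')\ge\min\{v(z),v(z')\}$. Hence a nonempty sum of nonzero terms with distinct valuations is nonzero, and has the least of those valuations.

\begin{lem}\label{lem:generic}
Condition \eqref{eq:generic} holds for an open dense set of $a\in\R^k$. So the generic functions are open and dense in $\mathcal V_0$.
\end{lem}

\begin{proof}
The condition is open by continuity. We prove it when $a_1,\dots,a_k$ are algebraically independent over $\Q$, as is the case for almost every $a$. Choose real numbers $\alpha_1,\dots,\alpha_k$ linearly independent over $\Q$. The formula $v(\sum_\nu q_\nu a^\nu)=\min\{\nu\cdot\alpha:q_\nu\ne0\}$ defines a valuation of $\Q(a)$. Extend it to the numbers algebraic over $\Q(a)$, and let
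\[B=\Bigl\{\sum_it_i\alpha_i:t_i\in\Q\cap[0,1)\Bigr\}.\]
The sets $\alpha_i+B$ are pairwise disjoint, and $\frac12(\alpha_i+B)\subseteq B$.

Suppose that every nonzero function in $S_p$ has at $a$ a nonzero value with valuation in $B$. This is true for $p=0$. For $s\in S_p^k\setminus\{0\}$, each nonzero term $a_is_i(a)$ has its valuation in $\alpha_i+B$, so these valuations are distinct. Therefore $a\cdot s(a)\ne0$ and $v(\pm|a\cdot s(a)|^{1/2})\in B$. This proves \eqref{eq:generic} for $p$ and the supposition for $p+1$.
\end{proof}

\begin{prop}\label{prop:definite}
Let $f$ be generic and $b$ a branch on $C_{\le j}$, where $j\le m$. Every $k$-tuple of coordinates of $b$ is zero or definite.
\end{prop}

\begin{proof}
Say that a germ $x$ has \emph{level} $p$ if $x\sim s(a)|\beta|^{2^{-p}}$ for some $s\in S_p$ with $s(a)\ne0$. Let $y\ne0$ be a $k$-tuple whose nonzero entries have levels, the largest being $p\le m$. Then $y=(s(a)+o(1))|\beta|^{2^{-p}}$ with $s\in S_p^k\setminus\{0\}$. So $y$ is definite by \eqref{eq:generic}, and its responses have level $p+1$ by Lemma~\ref{lem:sign}. Since $b$ vanishes on $C_0$ and $\beta$ has level $0$, induction on $l$ shows that every nonzero coordinate in $C_l$ has a level less than $l$.
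\end{proof}

We end the section by recovering the classification of branches, which is not used in Section~\ref{sec:lbp}. Fix a side, let $\delta=\pm1$ be the sign of $\lambda$ on it, and put $\lambda_p=\delta|\lambda|^{2^{-p}}$. A germ has \emph{square-root-order} $p\ge0$ and \emph{slope} $s\ne0$ if it equals $g(\lambda_p)$ with $g$ smooth and $g'(0)=s$. The zero germ has order $-1$ and slope $0$.

\begin{prop}[{\cite[Proposition 5.3]{S18}}]\label{prop:class}
Let $f$ be generic. Taking orders and slopes is a bijection from the branches on the side $\delta$ to the families $(p_c,s_c)_{c\in C}$ in $\mathbb Z\times\R$ that satisfy the following, where $q_c=\max_ip_{\sigma_i(c)}$.

\noindent(i) If $c\in C_0$, then $(p_c,s_c)=(-1,0)$.

\noindent(ii) If $c\notin C_0$ and $q_c=-1$, then $(p_c,s_c)$ is $(-1,0)$ or $(0,-2f_{0\lambda}/f_{00})$.

\noindent(iii) If $q_c\ge0$, then $p_c=q_c+1$ and $s_c^2=Z_c:=\delta\sum_{i:\,p_{\sigma_i(c)}=q_c}a_is_{\sigma_i(c)}$.
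\end{prop}

\begin{proof}
By induction on the layers, it suffices to fix a branch on the layers before $c$ and match the possible germs at $c$ with the allowed pairs. Cases (i) and (ii) were settled at the start of this subsection. In case (iii), put $t=\lambda_{q_c+1}$. Both $\lambda$ and the input $y$ are smooth in $t$ and divisible by $t^2$. Moreover $y/t^2$ has a nonzero limit, and $a\cdot y/t^2\to Z_c$. Since $y$ is definite, $Z_c\ne0$. By Lemma~\ref{lem:sign}, the responses $x$ correspond to the real square roots $s_c=\lim x/t$ of $Z_c$.

Only smoothness in $t$ remains, and for this we use the substitution of \cite{RS13}. By \eqref{eq:taylor}, $F(tz,y,\lambda)/t^2$ is smooth in $(z,t)$ and equals $Z_c-z^2$ at $t=0$. So $z=x/t$ is smooth by the implicit function theorem.
\end{proof}

\section{Lifting bifurcation problem on FFNs}\label{sec:lbp}

In this section we prove the main results. Throughout, $L$ is a feed-forward lift of $N$.

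\begin{defi}
A branch on $L$ is \emph{lifted from $N$} if it is constant on the fibers of some quotient map $\pi$. Equivalently, it equals $\hat b\circ\pi$ for a branch $\hat b$ on $N$.
\end{defi}

In \cite{S18}, the two halves of a branch that is smooth through $\lambda=0$ count as one branch. This makes no difference below: whenever we show that all branches are lifted, a single quotient map serves for all of them.

\subsection{Lifting bifurcation problem associated with the valency}

The first theorem contains \cite[Proposition 6.2]{S18}, because a basic lift has $|C'_0|=|C_0|$ unless it is inside the first layer.

\begin{teo}\label{thm:val}
Let $f\in\mathcal V_k$ be nondegenerate.

\noindent(i) If $|C'_0|=|C_0|$, then all branches on $L$ are lifted from $N$.

\noindent(ii) If $|C'_0|>|C_0|$ and $L$ is backward connected, then some bifurcation branch on $L$ is not lifted from $N$.
\end{teo}

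\begin{proof}
(i) By Lemma~\ref{lem:layers}(i), a quotient map $\pi$ restricts to a bijection $C'_0\to C_0$. Given a branch $b$ on $L$, Proposition~\ref{prop:val} provides a branch $\hat b$ on $N$ with $\hat b\circ\pi=b$ on $C'_0$. By the same proposition on $L$, equality holds everywhere.

(ii) By Lemma~\ref{lem:layers}(ii), there are cells $c_1\ne c_2$ in $C'_0$ that all quotient maps identify. Proposition~\ref{prop:val} gives a branch with $b_{c_1}=\beta$ and $b_{c_2}=0$.
\end{proof}

\subsection{Lifting bifurcation problem associated with the internal dynamics}

We first treat the cases in which the dimension of the center subspace gives the answer. Part (i) below applies to lifts inside the first layer, and case (a) to lifts that create new layers. Together they contain \cite[Proposition 6.3]{S18}. Cases (b) and (c) contain \cite[Propositions 6.4 and 6.5]{S18}.

\begin{teo}\label{thm:new}
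Let $f\in\mathcal V_0$ be nondegenerate.

\noindent(i) If $|C'\setminus C'_0|=|C\setminus C_0|$, then all branches on $L$ are lifted from $N$.

\noindent(ii) Some bifurcation branch on $L$ is not lifted from $N$ in each of these cases:
\begin{itemize}
\item[(a)] $n>m$;
\item[(b)] $n=m$, and $|C'_j|>|C_j|$ and $|C'_{j+1}|=1$ for some $0<j<m$;
\item[(c)] $n=m$, $|C'_j|>|C_j|$ for some $j>0$, $L$ is backward connected, and $f_1,\dots,f_k$ have the same sign.
\end{itemize}
\end{teo}

\begin{proof}
(i) A quotient map is onto and sends $C'_0$ onto $C_0$. By counting, it maps $C'\setminus C'_0$ bijectively to $C\setminus C_0$. So it identifies only cells of $C'_0$, where all branches vanish.

(ii) In case (a), every quotient map sends $C'_1$ into $C_0$ by Lemma~\ref{lem:layers}(i). So lifted branches vanish on $C'_1$. The branch on $L$ given by Proposition~\ref{prop:exist} with $I=C'_1$ does not.

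In cases (b) and (c), Lemma~\ref{lem:layers}(ii) gives cells $c_1\ne c_2$ in $C'_j$ that all quotient maps identify. Proposition~\ref{prop:exist} with $I=\{c_1\}$ gives a branch with $b_{c_1}=\beta$ and $b_{c_2}=0$.
\end{proof}

We turn to lifts that enlarge the center subspace and yet have no new branch. For a cell $d$ and a set $J$ of cells of $L$, put
\[w^d_J=\sum_{i:\,\sigma_i(d)\in J}f_i.\]
The hypothesis of \cite[Proposition 6.6]{S18} is condition (i) below, with the extra requirement that the same cells $d',d''$ serve for $J=I\cup\{c_1\}$ and $J=I\cup\{c_2\}$. The hypothesis of \cite[Proposition 6.7]{S18} is condition (ii), with the last product expanded.

\begin{teo}\label{thm:none}
Let $f\in\mathcal V_0$ be nondegenerate, and let $L$ be a lift inside $C_j$, $0<j<m$, that splits a cell into $c_1,c_2\in C'_j$. Write $w^d_l=w^d_{\{c_l\}}$. All branches on $L$ are lifted from $N$ if one of the following holds.

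\noindent(i) We have $j=1$, and for every $J\subseteq C'_1$ containing exactly one of $c_1,c_2$ there are $d',d''\in C'_2$ with $w^{d'}_Jw^{d''}_J<0$.

\noindent(ii) The function $f$ is generic, and there are $d',d''\in C'_{j+1}$ with $\sigma(\{d',d''\})\subseteq\{c_1,c_2\}$ and
\[
w_1^{d'}w_1^{d''}<0,\qquad w_2^{d'}w_2^{d''}<0,\qquad (w_1^{d'}-w_2^{d'})(w_1^{d''}-w_2^{d''})<0.
\]
\end{teo}

\begin{proof}
Suppose that a branch $b$ is not lifted. Then $b_{c_1}\ne b_{c_2}$.

(i) The cells of $C'_1$ have zero input. So $b$ equals $\beta$ on a set $J\subseteq C'_1$ containing exactly one of $c_1,c_2$, and vanishes on $C'_1\setminus J$. Corollary~\ref{cor:obstruct} gives $w^{d'}_Jw^{d''}_J\ge0$ for all $d',d''\in C'_2$, a contradiction.

(ii) The cells $\sigma_i(c_1)$ and $\sigma_i(c_2)$ lie in $C'_{j-1}$ and in the same fiber of the split, so they coincide. Thus $b_{c_1}$ and $b_{c_2}$ are different responses to the same input. If that input is zero, they are $0$ and $\beta$ in some order. Otherwise it is definite by Proposition~\ref{prop:definite}, and they are $x^+$ and $x^-$ in some order. Hence
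\[
(b_{c_1},b_{c_2})=(z+o(1))\,x,\qquad z\in\{(1,0),\,(0,1),\,(1,-1)\},
\]
for a germ $x$ with $\lambda=O(|x|)$. For these three values of $z$, Corollary~\ref{cor:obstruct} contradicts the first, second and third inequality, respectively.
\end{proof}

Both outcomes can occur for the same lift, each on an open set of systems.

\begin{exe}
Let $k=2$ and $j\ge1$. Let $L$ have one cell in each of $C'_0,\dots,C'_{j-1}$, followed by the layers $\{c_1,c_2\}$, $\{d',d''\}$ and $\{e\}$. Let $(\sigma_1,\sigma_2)$ send $d'$ to $(c_1,c_2)$, $d''$ to $(c_2,c_1)$, and $e$ to $(d',d'')$. Let $N$ be obtained by merging $c_1$ and $c_2$, and let $f\in\mathcal V_0$ be generic. If $f_1f_2>0$, Theorem~\ref{thm:new}(ii)(c) gives a branch that is not lifted. The three products in Theorem~\ref{thm:none}(ii) are $f_1f_2$, $f_1f_2$ and $-(f_1-f_2)^2$. So if $f_1f_2<0$, all branches are lifted.
\end{exe}

\end{document}
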